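# A short proof of Li's theorem on Hamiltonian circle actions with almost minimal fixed set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Hamiltonian circle action on a compact symplectic manifold $M$ with two fixed components $X,Y$, where $\dim X+\dim Y=\dim M>4$. Hui Li proved that if the even integral cohomology rings of $X$ and $Y$ are those of complex projective spaces, then the weights, cohomology rings and Chern classes are those of a standard action on a quadric. We give a short proof that uses neither the localization formula nor the Li–Tolman results on isotropy submanifolds. It needs the hypothesis on only one fixed component.

## 1. Introduction

Cohomology has integer coefficients, and $G=S^1=\mathbb R/\mathbb Z$. We work in the following setting.

> **(S)** $(M,\omega)$ is a compact symplectic manifold with an effective Hamiltonian $G$-action and moment map $\phi$. The fixed set has exactly two components $X$ and $Y$, and $\dim X+\dim Y=\dim M>4$.

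Such an $M$ is connected. The model is the quadric

$$Q=\Big\{[z:z']\in\mathbb{CP}^{2n+1}:\ \sum_{i=0}^n z_iz_i'=0\Big\}\cong\widetilde G_2(\mathbb R^{2n+2}),\qquad n\ge2,$$

with the circle acting by scalar multiplication on $z$. Its fixed components are two copies of $\mathbb{CP}^n$.

**Theorem.** *Assume* (S) *and*

> **(H)** *$[\omega]$ comes from a class $x\in H^2(M)$ such that $H^{2k}(M)=\mathbb Zx^k$ whenever $0\le 4k<\dim M$.*

*Then the following hold, where $x$ also denotes its restrictions and $N_F$ is the normal bundle of $F$.*

1. *$\dim X=\dim Y=2n$ and $\dim M=4n$, with $n\ge2$.*
2. *The action is semifree, and $|\phi(Y)-\phi(X)|=1$.*
3. *For $F=X,Y$,*
$$c(F)=(1+x)^{n+1},\qquad c(N_F)=\frac{(1+x)^{n+1}}{1+2x},\qquad c(M)=\frac{(1+x)^{2n+2}}{1+2x}.$$
4. *$H^*(F)=\mathbb Z[x]/(x^{n+1})$ for $F=X,Y$.*
5. *$H^*(M)=\mathbb Z[x,y]/(x^{n+1}-2xy,\ y^2-\delta x^ny)$, where $\deg y=2n$, and $\delta=1$ for even $n$, $\delta=0$ for odd $n$.*

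**Corollary 1.** *Assume* (S) *and one of the following isomorphisms of graded rings:*

* (a) *$H^{\rm even}(F)\cong H^*(\mathbb{CP}^p)$ for a fixed component $F$ of dimension $2p\ge\frac12\dim M$;*
* (b) *$H^*(M)\cong H^*(Q)$.*

*Rescale $\omega$ so that $[\omega]$ is primitive integral. Then* (H) *and* (1)–(5) *hold. In particular, all these data agree with those of $Q$.*

### Previous work

Li and Tolman [LT] treated the minimal case $\dim X+\dim Y=\dim M-2$. Hausmann and Holm [HH] studied actions with two fixed components in general.

In the setting (S), Li's main theorem [L, Theorem 1.6] obtains the conclusions above when *both* $X$ and $Y$ have the even cohomology rings of projective spaces. One of the two has dimension at least $\frac12\dim M$, so Corollary 1(a) contains that theorem. Corollary 1(b) is [L, Theorem 1.8] for $\dim M>4$.

To my knowledge, Li's is the only earlier proof. It reduces to $\mathbb Z_2$-isotropy using [LT, Lemma 7.1, Proposition 7.9] and analyses the resulting cases using [LT, Lemmas 7.6, 7.7]. It removes odd cohomology using [LT, Lemma 8.5] and computes Chern classes using [LT, Proposition 5.1]. It also makes four computations with the localization formula.

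### What is new

The proof below uses none of those results or computations. There are three simplifications.

* **The Euler class is found first.** The equivariant Euler class of $N_X$ is determined up to a scalar before anything is known about the size of the weights.
* **Semifreeness is one inequality.** A proper isotropy submanifold would be Poincaré dual to $ax^d$ for an integer $a$ with $0<|a|<1$.
* **All Chern classes are found at once.** This is done before the odd cohomology is known. The odd cohomology then vanishes because $\chi(X)=\int_Xc_n(X)=n+1$.

The statement is also slightly stronger. Under hypothesis (a), [L, Theorem 1.5] shows that three conditions are equivalent: semifreeness, $|\phi(Y)-\phi(X)|=1$, and $c_1(M)=2n[\omega]$. By Corollary 1 they always hold.

Some ideas come from the earlier work and are reproved here. The divisibility that opens Step 3 is that of [L, Lemma 2.2]. A factorization over roots of unity appears in one case of [L, §4]. Comparing the equivariant Chern class at the two fixed components is the method of [LT] and [L, §7].

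## 2. Standard facts

We use the following textbook material; see [AB], [K] and [LT, §2]. Write $H_G^*(\mathrm{pt})=\mathbb Z[t]$, so that $H^*_G(F)=H^*(F)[t]$ when $G$ acts trivially on $F$. Label the fixed components so that $\phi(X)<\phi(Y)$.

**Dual classes.** A closed invariant symplectic submanifold $i:Z\hookrightarrow M$ has a Gysin map $i_!$ and an equivariant dual class $\tau_Z=i_!(1)$, with $i_!(\alpha|_Z)=\alpha\tau_Z$. The class $\tau_Z$ restricts to the equivariant Euler class $e_G(N_Z)$ on $Z$, and to zero on $M\setminus Z$. Forgetting the action sends $\tau_Z$ to the Poincaré dual $[Z]$. This is nonzero, because $Z$ has positive symplectic volume.

**Morse–Bott theory.** The function $\phi$ is Morse–Bott with critical set $X\cup Y$. The weights on $N_X$ are positive and those on $N_Y$ are negative. Let $\{F,F'\}=\{X,Y\}$, so that $\operatorname{codim}F'=\dim F$. By the gradient flow, $M\setminus F'$ deformation retracts equivariantly onto $F$. The Thom isomorphism therefore gives an exact sequence

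$$H^{k-\dim F}(F')\xrightarrow{\ i_!\ }H^k(M)\longrightarrow H^k(F)\longrightarrow H^{k+1-\dim F}(F'),\tag{2.1}$$

and the same sequence for $H_G^*$. In particular,

$$H^k(M)\cong H^k(F)\quad\text{and}\quad H_G^k(M)\cong H_G^k(F)\qquad\text{for }k\le\dim F-2.\tag{2.2}$$

**Characteristic classes.** Let $E$ be an equivariant complex bundle of rank $r$ over a connected trivial $G$-space, with weights $w_1,\dots,w_r$. Then $e_G(E)$ restricts to $w_1\cdots w_rt^r$ at a point. If all weights equal $1$, the equivariant Euler and total Chern classes are

$$e_G(E)=\sum_i c_i(E)\,t^{r-i},\qquad c_G(E)=\sum_i c_i(E)\,(1+t)^{r-i}.\tag{2.3}$$

## 3. Proof of the Theorem

### Step 1. Dimensions and even cohomology

Suppose that one fixed component $F$ has dimension $2q<\frac12\dim M$. The other component $F'$ has codimension $2q$, so (H) gives $[F']=ax^q$ with $a\ne0$. But $[F']$ restricts to zero on $F$, whereas $\int_Fx^q>0$. This contradiction proves (1).

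For $F=X,Y$, (H) and (2.2) give $H^{2k}(F)=\mathbb Zx^k$ for $k<n$. Since $n\ge2$, Poincaré duality between $H^2(F)$ and $H^{2n-2}(F)$ gives $\int_Fx^n=1$. Hence

$$H^{\rm even}(F)=\mathbb Z[x]/(x^{n+1}).\tag{3.1}$$

### Step 2. Translation into polynomials

By (2.2) there are unique classes $u,v\in H^2_G(M)$ with $u|_X=x$ and $v|_Y=x$, and $u,t$ is a basis of $H^2_G(M)$. Over $\mathbb R$, the classes $u$ and $v$ are represented by the equivariant symplectic forms $\omega-(\phi-\phi(X))t$ and $\omega-(\phi-\phi(Y))t$. So

$$v=u+mt,\qquad\text{where } m=\phi(Y)-\phi(X)\text{ is a positive integer.}$$

Reversing the action exchanges $X$ with $Y$, $u$ with $v$, and $t$ with $-t$. We refer to this as *symmetry*.

Let $A=\mathbb Z[u,t]=\mathbb Z[v,t]\subset\mathbb Q[u,v]$ be the formal polynomial ring, with $v=u+mt$, and let $A_k$ be its homogeneous part of degree $k$. Each $f\in A_k$ defines a class in $H_G^{2k}(M)$, also written $f$. Forgetting the action sends this class to $\bar fx^k$, where the *integer* $\bar f$ is the value of $f$ at $u=v=1$, $t=0$.

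By (3.1),

$$H_G^{\rm even}(X)=A/(u^{n+1}),\qquad H_G^{\rm even}(Y)=A/(v^{n+1}).\tag{3.2}$$

Thus $H_G^{2k}(X)$ and $H_G^{2k}(Y)$ are both identified with $A_k$ for $k\le n$. In particular, the equivariant Euler classes of $N_X$ and $N_Y$ are polynomials $e_X,e_Y\in A_n$. If $w_1,\dots,w_n$ are the weights on $N_X$, then

$$e_X|_{u=0}=w_1\cdots w_n\,t^n\neq0.\tag{3.3}$$

**Lemma.** *Let $\alpha\in H_G^{2k}(M)$.*

* (i) *If $\alpha|_Y=0$, then $\alpha=f\tau_X$ for some $f\in A_{k-n}$, with $f=0$ if $k<n$. The same holds with $X$ and $Y$ exchanged.*
* (ii) *If $\alpha|_X=0$ and $\alpha|_Y=0$, then $\alpha=0$.*

*Proof.* Part (i) follows from the equivariant sequence (2.1) and from (3.2). For (ii), write $\alpha=f\tau_X$ and restrict to $X$. This gives $u^{n+1}\mid fe_X$. By (3.3), $u\nmid e_X$, so $u^{n+1}\mid f$. Hence $\alpha=i_!(f|_X)=0$. ∎

### Step 3. The Euler class up to a scalar

The classes $v^{n+1}$ and $e_Y-\tau_Y$ vanish on $Y$, and $u^{n+1}$ vanishes on $X$. By Lemma (i), there are $\ell,\ell'\in A_1$ and $b\in\mathbb Z$ such that, in $H_G^*(M)$,

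$$v^{n+1}=\ell\,\tau_X,\qquad u^{n+1}=\ell'\tau_Y,\qquad e_Y-\tau_Y=b\,\tau_X.\tag{3.4}$$

Restrict the first and third equations to $X$, and the second to $Y$. By (3.2), there are integers $\varepsilon,\varepsilon'$ such that, in $A$,

$$\ell e_X=v^{n+1}-\varepsilon u^{n+1},\qquad \ell'e_Y=u^{n+1}-\varepsilon'v^{n+1},\qquad e_Y=b\,e_X.$$

Hence $e_X$ divides $\varepsilon'\ell e_X+\ell'e_Y=(1-\varepsilon\varepsilon')u^{n+1}$. By (3.3) this forces $\varepsilon\varepsilon'=1$, so $\varepsilon=\pm1$.

Now $\ell$ is a real linear factor of $v^{n+1}\mp u^{n+1}$, so it is proportional to $v-u$ or to $v+u$. Forgetting the action in (3.4) gives $\bar\ell\,x[X]=x^{n+1}$, which is nonzero because $M$ is symplectic. So $\bar\ell\neq0$, which excludes $v-u$.

Therefore $\ell=\lambda(u+v)$ for some nonzero $\lambda\in\mathbb Q$. It follows that $\varepsilon=(-1)^{n+1}$ and

$$\lambda e_X=\sum_{i=0}^n(-u)^iv^{n-i}=\prod_{\zeta^{n+1}=1,\ \zeta\ne1}(v+\zeta u).\tag{3.5}$$

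### Step 4. The action is semifree and $m=1$

*Every weight $w$ on $N_X$ divides $m$.* Near $X$ there is a non-fixed orbit $O$ with stabilizer $\mathbb Z_w$. The two retractions of §2 deform $O$ equivariantly to a point of $X$ and to a point of $Y$. Thus $u|_O=v|_O=0$. So $mt=0$ in $H^*_G(O)=\mathbb Z[t]/(wt)$, that is, $w\mid m$.

*All weights on $N_X$ are equal.* Let $w$ be the largest weight, and let $w_1,\dots,w_d$ be the weights smaller than $w$, with multiplicity. Then $d<n$. Suppose that $d>0$. Each of $w_1,\dots,w_d$ is a proper divisor of $m$, so it is at most $m/2$.

Let $Z$ be the component of $M^{\mathbb Z_w}$ containing $X$. It is an invariant symplectic submanifold, and $N_Z|_X$ is the summand of $N_X$ with weights $w_1,\dots,w_d$. Thus $\tau_Z|_X$ is a polynomial $f\in A_d$ that divides $e_X$ and satisfies $f|_{u=0}=w_1\cdots w_dt^d$. By (3.5),

$$f=\prod_{i=1}^d\frac{w_i}{m}\,(v+\zeta_iu)$$

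for some roots of unity $\zeta_i\ne1$. Consequently

$$|\bar f|=\prod_{i=1}^d\frac{w_i}{m}\,|1+\zeta_i|<1,$$

and the integer $\bar f$ is zero. Since $d<n$, (2.2) gives $\tau_Z=f$ on all of $M$. So $[Z]=\bar fx^d=0$, which is impossible for a symplectic submanifold.

Hence all weights equal $w$. Then $\mathbb Z_w$ acts trivially near $X$, and so on $M$. Effectiveness gives $w=1$. The gradient flow is equivariant and carries every non-fixed point into a tubular neighbourhood of $X$, so the action is semifree.

*We have $m=1$.* Setting $u=0$ in (3.5) now gives $\lambda=m^n$. The value of $e_X\in\mathbb Z[u,t]$ at $u=-1$, $t=1$, where $v=m-1$, is the integer

$$m^{-n}\sum_{j=0}^n(m-1)^j.$$

If $m\ge2$, this number lies strictly between $0$ and $1$, because $m^n=\sum_j\binom nj(m-1)^j$ and $n\ge2$. So $m=1$, which proves (2).

We now have $A=\mathbb Z[u,v]$ and $\lambda=1$. By (3.4), (3.5) and symmetry,

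$$v^{n+1}=(u+v)\tau_X,\qquad u^{n+1}=(u+v)\tau_Y,\tag{3.6}$$

$$e_X=\sum_{i=0}^n(-u)^iv^{n-i},\qquad e_Y=\sum_{i=0}^n(-v)^iu^{n-i}.\tag{3.7}$$

### Step 5. Chern classes

The substitution $t\mapsto t+1$ is a ring automorphism of $H^*(X)[t]$. It fixes $u$, sends $v$ to $1+v$, and by (2.3) sends $e_X$ to $c_G(N_X)$. Apply it to the identity $(u+v)e_X=v^{n+1}$, which holds on $X$ by (3.6). Together with symmetry, this gives

$$(1+u+v)\,c_G(N_X)=(1+v)^{n+1},\qquad(1+u+v)\,c_G(N_Y)=(1+u)^{n+1}\tag{3.8}$$

on $X$ and on $Y$ respectively. Forgetting the action gives the stated formula for $c(N_F)$.

In the completed ring $\prod_kH_G^{2k}(M)$, put

$$\gamma=c_G(M)\,\frac{1+u+v}{(1+u)^{n+1}(1+v)^{n+1}}=1+\gamma_1+\gamma_2+\cdots,\qquad\gamma_k\in H^{2k}_G(M).$$

By (3.8) and the Whitney formula,

$$\gamma|_X=\frac{c(X)}{(1+u)^{n+1}},\qquad\gamma|_Y=\frac{c(Y)}{(1+v)^{n+1}}.\tag{3.9}$$

These are ordinary cohomology classes of $X$ and $Y$. So $\gamma_k|_X=a_ku^k$ and $\gamma_k|_Y=b_kv^k$ for some integers $a_k,b_k$, and both restrictions vanish for $k>n$.

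Let $1\le k\le n$. By Lemma (i), $\gamma_k-b_kv^k=r_k\tau_X$ for an integer $r_k$, which is zero if $k<n$. Restricting to $X$ gives the polynomial identity

$$a_ku^k-b_kv^k=r_ke_X.$$

By (3.7), $e_X$ contains the monomial $uv^{n-1}$, which involves both variables since $n\ge2$. Hence $r_k=0$, and then $a_k=b_k=0$.

Lemma (ii) now gives $\gamma=1$. The formulas for $c(X)$ and $c(Y)$ follow from (3.9). The formula for $c(M)$ follows by forgetting the action. This proves (3).

### Step 6. Cohomology rings

Let $F=X$ or $Y$. By (3), $\chi(F)=\int_Fc_n(F)=n+1$. By (3.1), the even Betti numbers of $F$ already sum to $n+1$. So $H^k(F)$ is a torsion group for odd $k$. By Poincaré duality and universal coefficients, it is isomorphic to the torsion subgroup of $H^{2n+1-k}(F)$, which is zero by (3.1). This proves (4).

The sequence (2.1) now becomes

$$0\to H^{*-2n}(Y)\to H^*(M)\to H^*(X)\to0.$$

So, with $y=[Y]$, the classes $x^i$ and $x^iy$ for $0\le i\le n$ form a basis of $H^*(M)$. Forgetting the action in (3.6) gives $x^{n+1}=2xy$. Forgetting it in $\tau_Y^2=e_Y\tau_Y$ gives $y^2=\bar e_Yx^ny=\delta x^ny$, by (3.7).

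These two relations imply $x^{n+1}y=2xy^2=2\delta x^{n+1}y$. Since $1-2\delta=\pm1$, they imply $x^{n+1}y=0$. They therefore reduce every monomial to an integer combination of the basis above, so there are no further relations. This proves (5) and the Theorem. ∎

## 4. Consequences

**Proof of Corollary 1.** In case (a), (2.2) shows that $H^{2k}(M)=\mathbb Zx^k$ for $k<p$, where $x$ generates $H^2(M)\cong\mathbb Z$. This range includes every $k$ with $4k<\dim M$. Choose the sign of $x$ so that $[\omega]$ is a positive multiple of it. After the rescaling, $[\omega]=x$ and (H) holds.

In particular, $Q$ satisfies (H), so (1)–(5) describe $Q$. In case (b), the groups $H^{2k}(M)$ with $4k<\dim M$ are therefore generated by the powers of one class, and (H) follows in the same way. ∎

For completeness we also recover Li's Kähler statement [L, Theorem 1.9] for $\dim M>4$. As in [L], it follows from the theorem of Kobayashi and Ochiai [KO]: a compact complex $N$-fold with an ample line bundle $L$ such that $c_1(M)=Nc_1(L)$ is biholomorphic to a smooth quadric.

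**Corollary 2.** *Assume* (S), *with $M$ Kähler of complex dimension $2n$, the action holomorphic, and $[\omega]$ integral. Suppose that $c_1(M)=2n[\omega]$, as is the case under* (H) *by part* (3) *of the Theorem. Then $M$ is equivariantly biholomorphic and equivariantly symplectomorphic to $Q$, whose Fubini–Study form is normalized to represent the hyperplane class.*

*Proof.* By [KO] we may identify $M$ with $Q$ as a complex manifold. Conjugate the circle into the diagonal torus of $\operatorname{Aut}^0(Q)=PSO(2n+2,\mathbb C)$. After exchanging some $z_j$ with $z_j'$, it acts by

$$(z_j,z_j')\mapsto(e^{\sqrt{-1}a_j\theta}z_j,\ e^{-\sqrt{-1}a_j\theta}z_j'),\qquad a_j\ge0.$$

A positive value occurring $r$ times among the $a_j$ gives two fixed components $\mathbb{CP}^{r-1}$. By (S), exactly one positive value occurs, and $r=n+1$. Being effective, the action is the standard one.

Finally, $\omega$ and the Fubini–Study form are invariant Kähler forms in the class $c_1(Q)/2n$. Moser's argument [M], applied equivariantly to the segment between them, gives the symplectomorphism. ∎

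**Remark 1 (integral coefficients are needed).** Let the circle act on the Lagrangian Grassmannian $LG(3,6)$ through the symplectic representation $\mathbb C^6$ with weights $(1,-1,0,0,0,0)$. The fixed set is two copies of the quadric threefold $LG(2,4)$, which has the rational cohomology ring of $\mathbb{CP}^3$. So (S) holds, but the normal weights at the minimum are $(1,1,2)$.

**Remark 2 (dimension four must be excluded).** The Hirzebruch surface $\mathbb P(\mathcal O\oplus\mathcal O(2))$ has the cohomology ring of $S^2\times S^2$. Rotation of its fibres fixes two spheres with normal degrees $\pm2$, whereas the formula in (3) would give degree $0$. So the statement about normal bundles in [L, Theorem 1.8] also requires $\dim M>4$.

## References

Numbered statements refer to the arXiv versions.

[AB] M. F. Atiyah and R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984), 1–28.

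[HH] J.-C. Hausmann and T. Holm, *Simple Hamiltonian manifolds*, arXiv:1012.4740.

[K] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.

[KO] S. Kobayashi and T. Ochiai, *Characterizations of complex projective spaces and hyperquadrics*, J. Math. Kyoto Univ. 13 (1973), 31–47.

[L] H. Li, *Hamiltonian circle actions with fixed point set almost minimal*, arXiv:1608.06474.

[LT] H. Li and S. Tolman, *Hamiltonian circle actions with minimal fixed sets*, Internat. J. Math. 23 (2012); arXiv:0905.4049.

[M] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.
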